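\documentclass{article}
\usepackage{theorem,amsmath,amssymb}

\theoremstyle{change}
\theorembodyfont{\rm}
\newtheorem{prop}{Proposition:}[section]
\newtheorem{theo}[prop]{Theorem:}
\newtheorem{lem}[prop]{Lemma:}
\newtheorem{defi}[prop]{Definition:}
\newtheorem{coro}[prop]{Corollary:}
\newtheorem{exam}[prop]{Example:}
\newtheorem{leer}[prop]{}
\newenvironment{proof}{\par\noindent\textbf{Proof} }{\hfill$\Box$\par\medskip}

\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}\def\mM{\mathbb{M}}
\def\Cat{\mathcal{C}\!at}
\def\id{\mathrm{id}}\def\op{\mathrm{op}}\def\Lax{\mathrm{Lax}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\ob}{ob}
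\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{\textbf{Homotopy Colimits of Algebras over $\Cat$-Operads:\\ Sifted Categories and Additive Operads}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiedorowicz, Stelzer and Vogt constructed homotopy colimits of algebras over a $\Sigma$-free operad $\cM$ in $\Cat$ and showed that they have the expected homotopy type if $\cM$ satisfies a factorization condition. We determine for which operads and indexing categories $\cL$ this conclusion holds. If $\cM(0)$ is discrete, for instance if $\cM$ is reduced, it holds for all $\cL$-diagrams if and only if, over each prime field, either the categories of cospans in $\cL$ are acyclic or binary homotopy coproducts of $\cM$-algebras have the correct twisted homology. This condition is sufficient for every $\Sigma$-free operad. We also replace the factorization condition by a strictly weaker one, and we construct a reduced $E_\infty$ operad for which the conclusion fails whenever some category of cospans in $\cL$ is not acyclic.
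\end{abstract}

\section{Introduction}

One reason why small categories are useful models for spaces is that homotopy colimits can be formed without leaving $\Cat$. By a theorem of Thomason \cite{T1}, the Grothendieck construction on a diagram of categories models the homotopy colimit of their nerves. If the categories carry an algebraic structure, one wants a construction which respects it. Thomason found one for non-unital permutative categories \cite{T2}, and he used it in his proof that symmetric monoidal categories model all connective spectra \cite{T3}.

Fiedorowicz, Stelzer and Vogt \cite{FSV1} extended this construction to any $\Sigma$-free operad $\cM$ in $\Cat$. To a diagram $X:\cL\to\Cat^{\mM}\Lax$ of $\cM$-algebras and lax morphisms they assign an algebra $\hocolim^{\cM}X$ and a map
$$\alpha(X):\hocolim^{N\cM}N\str X\longrightarrow N(\hocolim^{\cM}X).$$
Here $\str$ is a strictification which does not change homotopy types, and the source is the homotopy colimit in simplicial algebras. Their central theorem says that $\alpha(X)$ is a weak equivalence if $\cM$ satisfies a factorization condition. For such operads they deduced that $\cM$-algebras in $\Cat$ model all $B\cM$-spaces. In \cite{FSV2} they extended this consequence to all $\Sigma$-free operads, by a method which avoids homotopy colimits of algebras. That left open when $\alpha(X)$ itself is a weak equivalence.

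The answer involves both the operad and the indexing category. Let $k$ be a field. We call $\cL$ \textit{$k$-sifted} if for any two objects $a,b$ the category of cospans $a\to L\leftarrow b$ has the $k$-homology of a point. We call $\cM$ \textit{$k$-additive} if, for diagrams consisting of just two algebras, $\alpha$ is an isomorphism in homology with all local systems of $k$-vector spaces. We prove (Theorem \ref{main}) that for $\cM(0)$ discrete
$$
\begin{array}{c}\alpha(X)\textrm{ is a weak equivalence}\\ \textrm{for all $\cL$-diagrams }X\end{array}
\iff
\begin{array}{c}\textrm{for each prime field $k$, $\cL$ is $k$-sifted}\\ \textrm{or $\cM$ is $k$-additive.}\end{array}
$$
The implication from right to left holds for every $\Sigma$-free operad. The assumption on $\cM(0)$ is satisfied by all reduced and all non-unital operads, and so by the operads occurring in the applications of \cite{FSV1} and \cite{T2}. The two alternatives can complement each other at different primes (Example \ref{mixed}).

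Two classifications follow which need no assumption on $\cM(0)$ (Corollary \ref{classes}). An indexing category is good for all $\Sigma$-free operads precisely if its categories of cospans are integrally acyclic. This covers $\Delta^{\op}$ and all filtered categories, and it excludes pushouts. A $\Sigma$-free operad is good for all indexing categories precisely if it is good for binary coproducts.

To make additivity verifiable we show that it follows from a flatness condition on the composition functors of $\cM$ (Theorem \ref{flat}). Flatness is strictly weaker than the factorization condition, so we also obtain a new proof of the theorem of \cite{FSV1}. Some condition is needed even for reduced $E_\infty$ operads: Example \ref{einfty} gives one which is $k$-additive for no field $k$.

Two questions remain open. We do not know whether the implication from left to right holds if $\cM(0)$ has non-identity morphisms. We also have no criterion in terms of composition functors which is equivalent to additivity, only the sufficient condition just mentioned and the necessary one of Proposition \ref{nec}.

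Several of our tools are known. Generalized multicategories and their envelopes are treated in \cite{Elm} and \cite{Weber}. For polynomial monads in sets, the relation of such envelopes to derived functors is developed in \cite{BB} and \cite{BD}. It is well known that homotopy sifted colimits of simplicial algebras are computed on underlying spaces (see \cite[5.5.8]{HTT} and \cite{Marc}), and Lemma \ref{sifted} adapts this idea. The use of Quillen's Theorem A together with extra degeneracies goes back to \cite{T2} and \cite{FSV1}.

Section 2 collects the prerequisites. In Section 3 we express the homotopy colimit through coproducts, and in Section 4 we prove the main theorem, apart from a lemma on nullary operations whose proof is given in the appendix. Section 5 treats flat operads, and Section 6 contains examples and consequences.

\section{Prerequisites}

Throughout, $\cM$ is a $\Sigma$-free operad in $\Cat$ and $k$ is a field. We index operads by finite sets. Thus a map $\varphi:S\to T$ and operations $B\in\cM(T)$, $C_t\in\cM(\varphi^{-1}t)$ have a composite $B*(C_t)\in\cM(S)$. We write $\mM$ for the associated monad both on categories and on simplicial sets; it commutes with the nerve $N$ by $\Sigma$-freeness. The category of elements of a presheaf $F$ is $\el F$. The symbol $\hocolim$ without superscript denotes the Bousfield--Kan construction for simplicial sets. Homotopical terms applied to categories refer to their nerves.

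\begin{leer}\label{acyclic}\textbf{Acyclic maps:}
A simplicial set is \textit{$k$-acyclic} if it has the $k$-homology of a point. A map is \textit{$k$-acyclic} if it induces an isomorphism in homology with coefficients in every local system of $k$-vector spaces on its target. We use the following standard facts.
\begin{enumerate}
\item[(1)] The $k$-acyclic maps are closed under composition, retracts, finite products and homotopy colimits. The last case includes sums, directed colimits, quotients by free group actions, and diagonals of bisimplicial sets.
\item[(2)] If $f$ and $g\circ f$ are $k$-acyclic, so is $g$.
\item[(3)] A map which induces an equivalence of fundamental groupoids and is $k$-acyclic for all prime fields $k$ is a weak equivalence.
\end{enumerate}
Here (1) follows from the homology spectral sequence of a homotopy colimit, and (3) from the Whitehead theorem applied to universal covers.
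\end{leer}

\begin{leer}\label{bar}\textbf{Simplicial algebras:}
We use the model structure on $N\cM$-algebras recalled in \cite[Section 6]{FSV1}. The realization of a simplicial object in this category is its diagonal. The choice of a cofibrant replacement does not affect our statements, and we take the bar resolution $QA=\diag\mM^{\bullet+1}A$. It is cofibrant because it is degreewise free on generators which are closed under degeneracies. Since realization commutes with colimits,
$$\coprod_s QA_s=\diag\mM\Big(\coprod_s\mM^\bullet A_s\Big),$$
and for an $\cL$-diagram $A$
$$\hocolim^{N\cM}A=\diag\Big([m]\mapsto\coprod_{L_0\to\dots\to L_m}QA(L_0)\Big)=\diag\mM(\hocolim\mM^\bullet A).$$
Coproducts of algebras are always formed in the category of algebras. The formulas show that both constructions commute with diagonals and, by \ref{acyclic}(1), preserve $k$-acyclic maps.
\end{leer}

Let $\cA_\bullet$ be a simplicial category with a simplicial functor $\cA_\bullet\to\Fun([\bullet],\cC)$. An $m$-simplex of $\diag N\cA_\bullet$ determines a functor $[m]\times[m]\to\cC$, and restriction to the diagonal defines
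$$\theta:\diag N\cA_\bullet\to N\cC.$$
If the given functor is a map of $\cM$-algebras, $\theta$ is a map of $N\cM$-algebras. For $Z\in\cC$ let $\cA_m/Z$ be the comma category of the functor $\cA_m\to\cC$ which evaluates at $m$. These comma categories form a simplicial category.

\begin{lem}\label{thA}
If $\diag N(\cA_\bullet/Z)$ is contractible for all $Z$, then $\theta$ is a weak equivalence.
\end{lem}
\begin{proof}
This simplicial set is the pullback of $\theta$ along $N(\cC/Z)\to N\cC$. So the lemma is Quillen's Theorem A, in the version which allows an arbitrary simplicial set as source \cite[4.1.3.1, 4.1.1.3]{HTT}.
\end{proof}

\begin{defi}
An \textit{$\cM$-multicategory} $Y$ consists of a set of objects, a presheaf $Y(x;y)$ on $\cM(S)$ for each finite family $x=(x_s)_{s\in S}$ of objects and each object $y$, identities $1_y\in Y(y;y)(\id)$, and for each $\varphi:S\to T$ composition maps
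$$Y((y_t);z)(B)\times\prod_{t\in T}Y(x|\varphi^{-1}t;y_t)(C_t)\to Y(x;z)(B*(C_t)),$$
natural in $B$ and the $C_t$. These data are associative, unital, and compatible with bijections of indexing sets. Maps preserve all the structure. We call $Y$ \textit{positive} if $Y(\emptyset;y)$ is empty for all $y$.
\end{defi}

Coproducts of multicategories are disjoint unions. An $\cM$-algebra $X$ in $\Cat$ defines a multicategory $UX$ by $UX(x;y)(C)=X(C(x),y)$. A lax morphism $(f,\bar f)$ induces the map $g\mapsto f(g)\circ\bar f(C;x)$ of multicategories.

\begin{leer}\label{env}\textbf{The envelope:}
The objects of the \textit{envelope} $EY$ are the classes $[A;x]$ of an operation $A\in\cM(S)$ and a family $x=(x_s)_{s\in S}$, modulo bijections. Two representatives differ by a unique bijection, because $\cM$ is $\Sigma$-free. We call the elements of $S$ the \textit{inputs}. The set of morphisms $[A;x]\to[B;(y_t)_{t\in T}]$ is
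$$\coprod_{\varphi:S\to T}\int^{(C_t)}\cM(S)\big(A,B*(C_t)\big)\times\prod_{t\in T}Y(x|\varphi^{-1}t;y_t)(C_t).$$
The composite of $(\varphi,(C_t),\gamma,(f_t))$ and $(\psi,(D_u),\delta,(g_u))$ is
$$\big(\psi\varphi,\ (D_u*(C_t)),\ (\delta*\id)\circ\gamma,\ (g_u\circ(f_t))\big).$$
Operad composition makes $EY$ an $\cM$-algebra. We identify an object $y$ of $Y$ with $[\id;y]$.

A map $g:Y\to UX$ extends uniquely to a strict homomorphism $EY\to X$. The extension sends $[A;x]$ to $A(gx)$ and the morphism above to $B((gf_t))\circ\gamma(gx)$. Hence $E$ is left adjoint to $U$. In particular, $E$ preserves coproducts, and $EY$ is a retract of $EUEY$, naturally in $Y$.
\end{leer}

\section{Homotopy colimits and coproducts}

Let $Y$ be an $\cL$-diagram of multicategories. Its \textit{Grothendieck construction} $\int Y$ has the pairs $(y,L)$ with $y\in Y(L)$ as objects, and
$$\Big(\int Y\Big)\big((x_s,L_s)_s;(y,L)\big)=\coprod_{(\lambda_s:L_s\to L)_s}Y(L)\big((\lambda_sx_s)_s;y\big).$$
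For $X:\cL\to\Cat^{\mM}\Lax$ the description in \ref{env} gives
$$\hocolim^{\cM}X=E\Big(\int UX\Big)\qquad\textrm{and}\qquad\str=EU.$$
Indeed, in \cite[Section 4]{FSV1} the third relation on morphisms is the coend relation, and the other relations express the invariance under bijections.

For a family $(Y_s)$ of multicategories we have the comparison map
$$c=c((Y_s)):\ \coprod_sQNEY_s\longrightarrow NE\Big(\coprod_sY_s\Big).$$
For an $\cL$-diagram $Y$ put $B_mY=\coprod_{L_0\to\dots\to L_m}Y(L_0)$. The maps $c$ in the various degrees define
$$\beta(Y):\hocolim^{N\cM}NEY\longrightarrow\diag NE(B_\bullet Y).$$
Since $E$ preserves coproducts, $\beta(Y)$ depends only on the diagram of algebras $EY$, naturally for strict homomorphisms. By \ref{env},
\begin{equation}\label{retract}
\beta(Y)\textrm{ is a retract of }\beta(UEY).
\end{equation}
The same holds for $c$.

For $0\le i\le m$ we have a map $B_mY\to\int Y$ which sends $y\in Y(L_0)$ to $(\lambda y,L_i)$, where $\lambda:L_0\to L_i$ is given by the chain. The morphisms $L_i\to L_{i+1}$ define natural transformations between the induced functors on envelopes. We obtain a simplicial functor $E(B_\bullet Y)\to\Fun([\bullet],E(\int Y))$, and hence a map $\theta$.

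\begin{prop}\label{formula}
The map $\theta:\diag NE(B_\bullet Y)\to NE(\int Y)$ is a weak equivalence, and $\alpha(X)=\theta\circ\beta(UX)$.
\end{prop}
\begin{proof}
The source of $\alpha(X)$ is the coend $N(-/\cL)\otimes_{\cL}QN\str X$, whose simplicial replacement is the formula in \ref{bar}. Both $\alpha(X)$ and $\theta\circ\beta(UX)$ are induced by the functors
$$(L/\cL)\times\str X(L)\to\hocolim^{\cM}X,\qquad(\lambda:L\to L',\,[A;x])\mapsto[A;(\lambda x_s,L')_s].$$
So they agree.

For the first claim we apply Lemma \ref{thA}. Fix $Z=[B;(y_t,K_t)_{t\in T}]$ in $E(\int Y)$ and put
$$Y'_m=\coprod_{t\in T}\ \coprod_{L_0\to\dots\to L_m\to K_t}Y(L_0),\qquad Y'_{-1}=\coprod_{t\in T}Y(K_t).$$
Let $Z'=[B;(y_t)]\in EY'_{-1}$. Each input $s$ of an object of $E(B_mY)$ is labelled by a chain $L_0\to\dots\to L_m$. A morphism from the last vertex of this object to $Z$ consists of a map $\varphi$, a prolongation $L_m\to K_{\varphi(s)}$ of each chain, and a morphism to $Z'$ in $EY'_{-1}$. Morphisms over $Z$ respect the prolonged chains. This gives an isomorphism of simplicial categories
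$$E(B_\bullet Y)/Z\cong EY'_\bullet/Z'.$$
The augmented simplicial object $Y'_\bullet\to Y'_{-1}$ has an extra degeneracy, which appends the identity of $K_t$. Hence $\diag N(EY'_\bullet/Z')$ is homotopy equivalent to the nerve of $EY'_{-1}/Z'$. This category has a terminal object.
\end{proof}

\begin{lem}\label{pi1}
The maps $c$, $\beta(Y)$ and $\alpha(X)$ always induce equivalences of fundamental groupoids.
\end{lem}
\begin{proof}
By the van Kampen theorem and Proposition \ref{formula} it suffices to treat $c$. The fundamental groupoid functor $\Pi$ preserves finite products. So $\Pi$ and $\Pi N$ lift to left adjoint functors from simplicial, respectively categorical, algebras to $\cM$-algebras in groupoids. Therefore $\Pi c$ is the coproduct of the homomorphisms $q_s:\Pi QNEY_s\to\Pi NEY_s$.

Each $q=q_s$ is fully faithful and surjective on objects. The objects of its target form a free algebra over the operad $\ob\cM$. So on objects $q$ has a section which is a homomorphism. This extends uniquely to a functor $r$ with $qr=\id$, and $r$ is a homomorphism because $q$ is faithful. For the same reason the isomorphism $rq\cong\id$ lying over the identity is compatible with the action of $\cM$.

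Thus $q$ is an equivalence in the 2-category of algebras and strict homomorphisms. Coproducts preserve such equivalences, because a 2-cell between homomorphisms into $G$ is a homomorphism into $\Fun([1],G)$.
\end{proof}

\section{When the homotopy colimit has the correct type}

For objects $a_1,\dots,a_n$ of $\cL$, let $(a_1,\dots,a_n)/\cL$ be the category of objects $L$ equipped with morphisms $a_i\to L$. Its nerve is $\hocolim\prod_i\cL(a_i,-)$.

\begin{defi}
The category $\cL$ is \textit{$k$-sifted} if $(a,b)/\cL$ is $k$-acyclic for all objects $a,b$. The operad $\cM$ is \textit{$k$-additive} if
$$c(UX_1,UX_2):QN\str X_1\sqcup QN\str X_2\to N(\str X_1\sqcup\str X_2)$$
is $k$-acyclic for all $\cM$-algebras $X_1,X_2$ in $\Cat$.
\end{defi}

This map is $\alpha$ for the discrete indexing category with two objects.

\begin{theo}\label{main}
Let $\cM$ be a $\Sigma$-free operad in $\Cat$ and $\cL$ a small category. Consider the statements
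\begin{enumerate}
\item[(a)] $\alpha(X)$ is a weak equivalence for every $X:\cL\to\Cat^{\mM}\Lax$.
\item[(b)] For each prime field $k$, the category $\cL$ is $k$-sifted or the operad $\cM$ is $k$-additive.
\end{enumerate}
Then (b) implies (a). If $\cM(0)$ is discrete, (a) implies (b), even if (a) is only assumed for diagrams of strict homomorphisms.
\end{theo}

We begin with the two halves of the first implication.

\begin{lem}\label{additive}
If $\cM$ is $k$-additive, then $c$ is $k$-acyclic for every family of multicategories. Hence $\beta(Y)$ is $k$-acyclic for every diagram $Y$.
\end{lem}
\begin{proof}
For two multicategories, $c(Y_1,Y_2)$ is a retract of $c(UEY_1,UEY_2)$. Finite families follow by induction, since homotopy coproducts preserve $k$-acyclic maps. The map $c$ of an arbitrary family is the directed colimit of the maps $c$ of its finite subfamilies. Finally, $\beta(Y)$ is a diagonal of maps $c$.
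\end{proof}

\begin{lem}\label{sifted}
If $\cL$ is $k$-sifted, then $\beta(Y)$ is $k$-acyclic for every $\cL$-diagram $Y$.
\end{lem}
\begin{proof}
We may assume that $\cL$ is not empty. For $G:\cL\to\mathcal{SS}ets$ and $a\in\cL$, the projection
$$\hocolim(G\times\cL(a,-))\to\hocolim G$$
is a $k$-homology isomorphism. For corepresentable $G$ this is the assumption, and every $G$ is a homotopy colimit of corepresentable functors. Taking $G$ to be a product of corepresentable functors, or a point, we see that $(a_1,\dots,a_n)/\cL$ is $k$-acyclic for all $n\ge0$.

Let $\mathrm{Fam}$ be the free coproduct completion of $\cL$. Its objects are families $(L_s)_{s\in S}$. Let $b_\bullet$ be the simplicial object of $\mathrm{Fam}$ in which $b_m$ is the family of the objects $L_0$, indexed by the chains $L_0\to\dots\to L_m$. Suppose that $\Psi:\mathrm{Fam}\to\mathcal{SS}ets$ sends each family to the colimit of the values on its finite subfamilies. We claim that the canonical map
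$$\kappa_\Psi:\hocolim\Psi|_{\cL}\to\diag\Psi(b_\bullet)$$
is $k$-acyclic.

If $\Psi=\Hom((a_1,\dots,a_n),-)$, then $\kappa_\Psi$ is the map
$$N((a_1,\dots,a_n)/\cL)\to\prod_iN(a_i/\cL),$$
from a $k$-acyclic simplicial set to a contractible one. A general $\Psi$ is a homotopy colimit of functors of this form. Indeed, its bar resolution over a skeleton of the finite families maps to $\Psi$ by a weak equivalence on finite families, and hence on all families. This proves the claim.

We apply it to $\Psi'((L_s))=\coprod_sQNEY(L_s)$ and $\Psi((L_s))=NE(\coprod_sY(L_s))$. The transformation $c:\Psi'\to\Psi$ is a weak equivalence on $\cL$. So $\beta(Y)\circ\kappa_{\Psi'}$ is the composite of a weak equivalence and $\kappa_\Psi$. By \ref{acyclic}(2), $\beta(Y)$ is $k$-acyclic.
\end{proof}

These lemmas, Proposition \ref{formula}, Lemma \ref{pi1} and \ref{acyclic}(3) show that (b) implies (a).

For the converse we first remove the nullary operations. Let $\cM^+$ be obtained from $\cM$ by replacing $\cM(0)$ with the empty category. The $\cM^+$-multicategories are the positive $\cM$-multicategories.

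\begin{lem}\label{nullary}
Let $\cM(0)$ be discrete. If $c(Y_1,Y_2)$ is $k$-acyclic for all positive $Y_1,Y_2$, then $\cM$ is $k$-additive.
\end{lem}

We prove this in the appendix.

\begin{leer}\label{plus}
The functor $A\mapsto N\cM(0)\sqcup A$, where the union is one of simplicial sets, is left adjoint to the restriction from $N\cM$-algebras to $N\cM^+$-algebras. It is a left Quillen functor and preserves weak equivalences, so it preserves homotopy colimits. For positive $Y$, the envelope over $\cM$ is the disjoint union of $\cM(0)$ and the envelope over $\cM^+$. Hence, for positive multicategories, the maps $c$ and $\beta$ for $\cM$ are weakly equivalent to the sum of the identity of $N\cM(0)$ and the corresponding maps for $\cM^+$.

In particular, if $\cM(0)$ is discrete, $\cM$ is $k$-additive if and only if $\cM^+$ is.
\end{leer}

\begin{leer}\label{weights}\textbf{Weights:}
Let $S$ be a finite set. A multicategory is \textit{$S$-graded} if each object has a \textit{weight}, which is a non-empty subset of $S$, and $Y(x;y)$ is empty unless the weights of the $x_s$ partition the weight of $y$. We regard subsets as elements of $\mathbb N^S$ and add weights under operations. Then $EY$, $QNEY$, and coproducts and homotopy colimits of such algebras are graded by $\mathbb N^S$. For $T\subset S$ a subscript $T$ denotes the summand of weight $T$. By \ref{bar}, the summand of weight $T$ of a homotopy colimit depends only on the summands whose weight is contained in $T$. We write $Y|T$ for the full submulticategory of the objects whose weight is contained in $T$.

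Now let $\cM(0)$ be empty. For a graded simplicial set $K$ with no simplices of weight $0$,
\begin{equation}\label{partitions}
\mM(K)_T=\coprod_{\pi}N\cM(\pi)\times\prod_{P\in\pi}K_P,
\end{equation}
where $\pi$ runs through the partitions of $T$ into non-empty blocks.

Let $(Y_j)_{j\in J}$ be a family of $S$-graded multicategories. A simplex of weight $T$ in the source or target of $c$ determines a map $f:T\to J$, which records from which $Y_j$ each element of $T$ comes. Simplicial operators preserve $f$. This gives a decomposition
\begin{equation}\label{split}
c((Y_j))_T=\coprod_{f:T\to J}c\big((Y_j|f^{-1}j)_{j\in f(T)}\big)_T.
\end{equation}
A \textit{test} consists of a partition $S=S_1\sqcup\dots\sqcup S_n$ into non-empty blocks and an $S_i$-graded multicategory $Y_i$ for each $i$. It \textit{fails} if $c(Y_1,\dots,Y_n)_S$ is not $k$-acyclic. Each summand in (\ref{split}) is the map of a test. A test with $n=1$ never fails.
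\end{leer}

\begin{lem}\label{test}
If $\cM(0)$ is empty and $\cM$ is not $k$-additive, then some test fails.
\end{lem}
\begin{proof}
For a multicategory $Y$ define an $S$-graded one $Y^S$ as follows. Its objects are pairs $(y,T)$ with $\emptyset\ne T\subset S$. Its presheaves are those of $Y$ whenever the weights of the sources partition the weight of the target, and are empty otherwise. Taking preimages makes $Y^S$ a contravariant functor on the category of non-empty finite sets and surjections. We claim that forgetting weights gives a weak equivalence of arrows
$$\hocolim_S\ c(Y_1^S,Y_2^S)_S\longrightarrow c(Y_1,Y_2).$$

Every simplex $\sigma$ in the source or target of $c(Y_1,Y_2)$ has a non-empty finite set $I(\sigma)$ of inputs. For a simplex $Z_0\to\dots\to Z_m$ in the nerve of an envelope, this is the set of inputs of $Z_0$. By \ref{bar}, a simplex of the source is an iterated formal operation applied to such simplices, and we take the disjoint union of their sets of inputs. By $\Sigma$-freeness, $I(\sigma)$ is well defined up to unique bijection.

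Weights on $I(\sigma)$ determine all other weights. So the simplices of weight $S$ lying over $\sigma$ correspond to the surjections $S\to I(\sigma)$. In each simplicial degree our functors of $S$ are therefore sums of representable functors, with one summand for each $\sigma$. A representable functor has a contractible homotopy colimit, and the claim follows.

If $c(Y_1,Y_2)$ is not $k$-acyclic, then by \ref{acyclic}(1) some $c(Y_1^S,Y_2^S)_S$ is not. By (\ref{split}) some test fails.
\end{proof}

\begin{lem}\label{converse}
Suppose that $\cM(0)$ is empty, that some test fails, and that $\beta(Y)$ is $k$-acyclic for all $\cL$-diagrams $Y$. Then $\cL$ is $k$-sifted.
\end{lem}
\begin{proof}
Choose a failing test $(Y_1,\dots,Y_n)$ with $|S|$ minimal and, subject to this, with $n$ maximal. Then $n\ge2$. For objects $a_1,\dots,a_n$ of $\cL$ consider the diagrams
$$Y(L)=\coprod_i\cL(a_i,L)\times Y_i,\qquad P(L)=\coprod_i\coprod_{\cL(a_i,L)}QNEY_i,\qquad P'(L)=NEY(L),$$
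and let $g:P\to P'$ be given by $c$. The folding maps send each $g(L)$ to
$$g_\infty=c(Y_1,\dots,Y_n):P_\infty\to P'_\infty.$$

We have $B_mY=\coprod_iN_m(a_i/\cL)\times Y_i$, and $a_i/\cL$ has an initial object. So $B_\bullet Y\to\coprod_iY_i$ has an extra degeneracy. Therefore $\hocolim^{N\cM}P'\to P'_\infty$ is the composite of $\beta(Y)$ and a weak equivalence, and hence is $k$-acyclic. Since $P$ is objectwise cofibrant, the same extra degeneracy shows that $\hocolim^{N\cM}P\to P_\infty$ is a weak equivalence.

Choose a local system $\Lambda$ on $(P'_\infty)_S$ which witnesses the failure of the test. For a graded map $u$ over $P'_\infty$, let $D(u)$ be the mapping cone of the map which $u_S$ induces on chains with coefficients in $\Lambda$. Then $D=D(g_\infty)$ has non-zero homology. Consider the chain maps
\begin{multline*}
C_*((a_1,\dots,a_n)/\cL;k)\otimes D\ \xrightarrow{\ (1)\ }\ D(\hocolim g)\\
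\xleftarrow{\ \simeq\ }\ D(\hocolim Qg)\ \xrightarrow{\ (2)\ }\ D(\hocolim^{N\cM}g)\ \xrightarrow{\ (3)\ }\ D,
\end{multline*}
where (1) is defined below. We have just seen that (3) is a quasi-isomorphism. We show that (1) and (2) are as well.

(1) Decompose $g(L)_S$ as in (\ref{split}). The non-empty summands belong to maps $f$ which send each $S_i$ into $\cL(a_i,L)$. If $f$ is not constant on some $S_i$, the summand is a test with more than $n$ blocks, and so is $k$-acyclic by the maximality of $n$. The other summands form a subfunctor isomorphic to $\prod_i\cL(a_i,L)\times(g_\infty)_S$. Its inclusion induces (1), which is therefore a quasi-isomorphism.

(2) By (\ref{split}) and the minimality of $S$, the map $g(L)_T$ is $k$-acyclic for every proper subset $T\subset S$. By (\ref{partitions}), so are $(\mM^pg(L))_T$ and $(\hocolim\mM^pg)_T$ for all $p$. The map (2) is the diagonal of the maps induced by
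$$\hocolim\mM(\mM^pg)\longrightarrow\mM(\hocolim\mM^pg).$$
Decompose both sides in weight $S$ by (\ref{partitions}). A partition with at least two blocks contributes a $k$-acyclic map to each side. On the summand of the partition with one block the comparison is an isomorphism, because $N\cM(1)\times-$ commutes with $\hocolim$. So (2) is a quasi-isomorphism.

All maps lie over $D$, and the map from the first term to $D$ is the augmentation tensored with the identity. By the K\"unneth theorem, $(a_1,\dots,a_n)/\cL$ is $k$-acyclic. Finally, $(a,b)/\cL$ is a retract of $(a,b,\dots,b)/\cL$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Let $\cM(0)$ be discrete, assume (a) for diagrams of strict homomorphisms, and let $k$ be a field for which $\cM$ is not $k$-additive. By Proposition \ref{formula} and (\ref{retract}), $\beta(Y)$ is a weak equivalence for every $\cL$-diagram of multicategories. By \ref{plus} the same is true for $\cM^+$, and $\cM^+$ is not $k$-additive. Lemmas \ref{test} and \ref{converse}, applied to $\cM^+$, show that $\cL$ is $k$-sifted.\hfill$\Box$

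\section{Flat operads}

Let $\varphi:S\to T$ be a map of finite sets, $B\in\cM(T)$, and $F_t$ a presheaf on $\cM(\varphi^{-1}t)$ for each $t$. The left Kan extension of $\prod_tF_t$ along $B*(-)$ is the presheaf
$$B*(F_t):\ A\mapsto\int^{(C_t)}\cM(S)(A,B*(C_t))\times\prod_tF_t(C_t).$$

\begin{defi}
The operad $\cM$ is \textit{$k$-flat} if the canonical functor
$$u:\prod_t\el F_t\to\el(B*(F_t))$$
is $k$-acyclic for all such data.
\end{defi}

For $A\in\cM(S)$, the \textit{factorization category} of \cite{FSV1} is the comma category $A/(B*(-))$. The \textit{factorization condition} requires each of its components to have an initial object.

\begin{lem}
An operad which satisfies the factorization condition is $k$-flat for every $k$.
\end{lem}
\begin{proof}
Pull $\prod_tF_t$ back to the factorization category of $A$ and form the category of elements. Its components are the comma categories $(A,w)/u$ for $w\in(B*(F_t))(A)$. Each of them has an initial object, lying over the initial object of a component of the factorization category. So $u$ is a weak equivalence by Theorem A.
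\end{proof}

\begin{theo}\label{flat}
Every $k$-flat $\Sigma$-free operad is $k$-additive. In particular, if $\cM$ is $k$-flat for all prime fields, then $\alpha(X)$ is a weak equivalence for all diagrams $X$.
\end{theo}
\begin{proof}
Let $Y$ be a multicategory and $V=\mM(\ob Y)$ the free algebra on its set of objects. The canonical homomorphism $j:V\to EY$ is the identity on objects. Let $\cA_m(Y)$ be the category whose objects are the chains $Z_0\to\dots\to Z_m$ in $EY$. A morphism is a tuple $(v_0,\dots,v_m)$ of morphisms of $V$ whose images under $j$ form a commutative ladder. This defines a simplicial algebra over $\Fun([\bullet],EY)$.

\textit{Step 1: $\theta:\diag N\cA_\bullet(Y)\to NEY$ is a weak equivalence.} For fixed $q$, the simplicial set $N_q(\cA_\bullet(Y)/Z)$ is the nerve of a category. Its objects are chains of $q$ morphisms in $V$ together with a morphism in $EY$ from the last vertex to $Z$, and its morphisms are ladders in $EY$ over $Z$. The constant chain at $Z$ is terminal, so Lemma \ref{thA} applies.

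The last vertex functor $\cA_m(Y)\to V$ is a split opfibration. Let $T_m(Z)$ be its fibre over $Z$. A morphism $v$ of $V$ acts on the fibres by a functor $v_*$, which composes the last arrow of a chain with $j(v)$.

\textit{Step 2: All $v_*$, and all action functors}
$$B:\prod_{i=1}^nT_m(Z_i)\to T_m(B(Z_1,\dots,Z_n)),\qquad B\in\cM(n),$$
\textit{are $k$-acyclic.} For given $m$ it suffices to treat the action functors for which the $Z_i$ are objects $y_i$ of $Y$. The other action functors then follow from \ref{acyclic}(2), by writing each $Z_i$ as an operation applied to objects of $Y$. So do the $v_*$, because $v$ is given by a morphism $\gamma:B\to B'$ of $\cM$, and there is a natural transformation $v_*\circ B\Rightarrow B'$.

Let $Z=B(y_1,\dots,y_n)$. The case $m=0$ is trivial. For $m=1$ we have $T_1(Z)=\el EY(j(-),Z)$. By \ref{env}, the functor $\prod_iT_1(y_i)\to T_1(Z)$ is a sum of quotients, by free actions of products of symmetric groups, of the functors
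$$\prod_i\el Y(x^i;y_i)\to\el\big(B*(Y(x^i;y_i))\big),$$
where the $x^i$ are finite families of objects. These are $k$-acyclic by flatness.

For $m>1$, the category $T_m(Z)$ is the Grothendieck construction of the functor $(Z'\to Z)\mapsto T_{m-1}(Z')$ on $T_1(Z)$. The action functor is a map of Grothendieck constructions over $\prod_iT_1(y_i)\to T_1(Z)$. Let $\Lambda$ be a local system on $T_m(Z)$, and compare the two homology spectral sequences given by \cite{T1}. By induction, $H_q(T_{m-1}(Z');\Lambda)$ is a local system on $T_1(Z)$, and the corresponding coefficient system of the source is its pullback. The case $m=1$ now gives an isomorphism of $E^2$-terms.

\textit{Step 3.} Put $\cT_m(Y)=\coprod_{y\in\ob Y}T_m(y)$. The homomorphism
$$\mM(\cT_m(Y))\to\cA_m(Y)$$
is a functor between opfibrations over $V$, and it is $k$-acyclic on the fibres by Step 2. For an opfibration, the inclusion of the fibre over $Z$ into the comma category over $Z$ has a left adjoint. Moreover, the nerve of any category over $V$ is equivalent to the homotopy colimit of these comma categories. Hence the homomorphism is $k$-acyclic.

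Now $\cT_m(Y_1\sqcup Y_2)=\cT_m(Y_1)\sqcup\cT_m(Y_2)$, and the free algebra functor preserves homotopy coproducts. By \ref{bar} and \ref{acyclic}(2),
$$QN\cA_m(Y_1)\sqcup QN\cA_m(Y_2)\to N\cA_m(Y_1\sqcup Y_2)$$
is $k$-acyclic. Taking diagonals and using Step 1, we see that $c(Y_1,Y_2)$ is $k$-acyclic. The last assertion follows from Theorem \ref{main}.
\end{proof}

\section{Examples and applications}

We first give a way to detect the failure of additivity. Let $F$ be a presheaf on $\cM(2)$. For $A\in\cM(3)$ and $B\in\cM(2)$, let $\cC_F(A,B)$ be the category of triples $(C,\gamma,f)$ with $C\in\cM(2)$, $\gamma:A\to B*(C,\id)$ and $f\in F(C)$.

\begin{prop}\label{nec}
Suppose that $\cM(1)=\{\id\}$ and that $\cM$ is $k$-additive. Then
$$\hocolim N\cC_F\to\hocolim\pi_0\cC_F$$
is a $k$-homology isomorphism for every $F$, where the homotopy colimits are taken over $\cM(3)^{\op}\times\cM(2)$.
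\end{prop}
\begin{proof}
Let $S=\{1,2,3\}$. Let $Y_F$ be the graded multicategory with objects $x_1,x_2,y$ of weights $\{1\},\{2\},\{1,2\}$, whose only non-identity morphisms are given by $Y_F(x_1,x_2;y)=F$. Let $Y'$ consist of one object of weight $\{3\}$ and its identity. By \ref{env}, $(NEY_F)_{\{1,2\}}$ is naturally equivalent to the mapping cone of $N\el F\to N\cM(2)$. Similarly, $NE(Y_F\sqcup Y')_S$ is equivalent to the double mapping cylinder of
$$N\cM(3)\leftarrow\hocolim\pi_0\cC_F\to N\cM(2).$$

Consider the bar resolution $F_\bullet\to F$, where
$$F_m=\coprod_{C_0\to\dots\to C_m}\cM(2)(-,C_0)\times F(C_m).$$
The map $\diag N\el F_\bullet\to N\el F$ is a weak equivalence. So $\diag NEY_{F_\bullet}\to NEY_F$ is a weak equivalence in all weights contained in $S$. By \ref{weights} and Lemma \ref{additive}, the map
$$\diag NE(Y_{F_\bullet}\sqcup Y')_S\to NE(Y_F\sqcup Y')_S$$
is a $k$-homology isomorphism. Since $\pi_0\cC_{F_m}=N_m\cC_F$, the Mayer--Vietoris sequences of the two double mapping cylinders give the result.
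\end{proof}

\begin{exam}\label{einfty}\textbf{$E_\infty$ operads.}
Let $K$ be a poset with a greatest element. Let $\cK(S)$ be the poset of all maps from the set of two- and three-element subsets of $S$ to $K$. For $\varphi:S\to T$ and such a subset $I$, define
$$(B*(C_t))(I)=\begin{cases}B(\varphi I)&\textrm{if $\varphi$ is injective on $I$,}\\ C_t(I\cap\varphi^{-1}t)&\textrm{if $|I\cap\varphi^{-1}t|\ge2$.}\end{cases}$$
At most one $t$ occurs in the second case. The composition is associative, because with either bracketing the value on $I$ is read off at the first stage at which two elements of $I$ are identified.

Let $\cE_K$ be the product of $\cK$ and the categorical Barratt--Eccles operad. This is a $\Sigma$-free $E_\infty$ operad, and $\cE_K(0)$ and $\cE_K(1)$ are points. The projections $\cE_K(n)\to\cK(n)$ are equivalences of categories, so we may compute in $\cK$.

\smallskip
(1) Let $K$ be the five-element poset $\{u,u'<v,v'<w\}$. \textit{Then $\cE_K$ is $k$-additive for no field $k$.}

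Let $F$ be the presheaf on $\cK(2)=K$ with two elements at $w$ and one element elsewhere. Write $A\in\cK(3)$ as $(p,q,r,r')$, listing its values on $\{1,2\}$, $\{1,2,3\}$, $\{1,3\}$, $\{2,3\}$. Then $B*(C,\id)=(C,C,B,B)$. So $\cC_F(A,B)$ is empty unless $r,r'\le B$. In that case it is the category of elements of $F$ over the set of common upper bounds of $p$ and $q$.

If $\{p,q\}\ne\{u,u'\}$, this set has a least element, and the components of $\cC_F(A,B)$ are contractible. If $\{p,q\}=\{u,u'\}$, the category is a poset $\{v,v'<w_0,w_1\}$, whose nerve is a circle.

The relative chain complex of the map in Proposition \ref{nec} is thus quasi-isomorphic to a tensor product of two complexes. One belongs to the variables $(r,r',B)$ and computes the homology of the contractible poset $K$. The other is the homotopy colimit of a presheaf of complexes on $K\times K$ whose homology is supported on the two minimal elements $(u,u')$ and $(u',u)$. It is therefore equivalent to the sum of these two values. The relative homology is $k^2$, in degree 2, so $\cE_K$ is not $k$-additive.

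All non-empty factorization categories of $\cE_K$ have terminal objects. So it is not enough to require that factorization categories have contractible components.

\smallskip
(2) Let $K_\bot$ be obtained from this $K$ by adding a least element $\bot$. \textit{Then $\cE_{K_\bot}$ is $k$-flat for every $k$, but violates the factorization condition.}

For $A=(u,u',\bot,\bot)$ and the functor $B*(-,\id)$, the factorization category is $\{v,v'<w\}$. It is connected and has no initial object.

To prove flatness let $\cP=\prod_t\cK(\varphi^{-1}t)$. The restriction $\rho:\cK(S)\to\cP$ is a retraction of $B*(-)$. It has a left adjoint $\iota$, which assigns $\bot$ to all subsets not contained in a fibre of $\varphi$. If $F$ is a presheaf on $\cP$ with left Kan extension $G$ along $B*(-)$, then $G(\iota C)=F(C)$. So the adjunction lifts to one between $\el F$ and $\el G$. The lifted right adjoint is a weak equivalence and a retraction of the canonical functor $\el F\to\el G$. Hence this functor is a weak equivalence too.
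\end{exam}

\begin{coro}\label{classes}
(1) For a small category $\cL$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha(X)$ is a weak equivalence for all $\Sigma$-free operads and all $\cL$-diagrams $X$.
\item[(ii)] This holds for the single $E_\infty$ operad of Example \ref{einfty}(1).
\item[(iii)] $(a,b)/\cL$ has the integral homology of a point for all objects $a,b$.
\end{enumerate}
(2) For any $\Sigma$-free operad, $\alpha$ is a weak equivalence for all diagrams if and only if it is one for all diagrams indexed by the discrete category with two objects.
\end{coro}
\begin{proof}
Condition (iii) says that $\cL$ is $k$-sifted for all prime fields. So (1) follows from Theorem \ref{main} and Example \ref{einfty}(1). Part (2) follows from the first implication of the theorem.
\end{proof}

Condition (iii) holds for filtered categories and for categories with binary coproducts. It holds for $\Delta^{\op}$, whose categories of cospans model the products $\Delta^m\times\Delta^n$. Over these categories the construction of \cite{FSV1} is therefore correct, and in particular homotopy invariant, for every $\Sigma$-free operad. The condition fails for the indexing category of pushouts and for non-trivial groups.

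\begin{exam}\label{mixed}\textbf{The role of the fields.}
For a simplicial set $W$, let $\cL_W$ be obtained from $\Delta^{\op}$ by adding an object $a$ with $\cL_W(a,[n])=W_n$ and no non-identity morphisms into $a$. The categories of cospans of $\cL_W$ have the homotopy types of $\Delta^m\times\Delta^n$, of $W\times\Delta^n$, and of the mapping cone of the diagonal $W\to W\times W$. So $\cL_W$ is $k$-sifted if and only if $W$ is $k$-acyclic. Taking $W$ acyclic but not contractible, we see that (iii) is strictly weaker than contractibility of the categories of cospans.

For a prime $p$, let $\cG_p$ be the non-unital operad with $\cG_p(2)=\Sigma_2\times\mathbb Z/p$, where $\mathbb Z/p$ is regarded as a category with one object, and with $\cG_p(n)=\Sigma_n$ discrete for all other $n\ge1$. Composition is that of the associative operad, and it forgets $\mathbb Z/p$ whenever the result has arity at least 3.

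In the definition of flatness, $u$ is a weak equivalence if $B=\id$ or if all $F_t$ have arity one. In the other cases it projects a groupoid whose automorphism groups are finite $p$-groups onto its set of components. So $\cG_p$ is $k$-additive if $\mathrm{char}\,k\ne p$, by Theorem \ref{flat}. For the terminal presheaf $F$, the map of Proposition \ref{nec} is a sum of projections $B\mathbb Z/p\times B\mathbb Z/p\to B\mathbb Z/p$. So $\cG_p$ is not $\mathbb F_p$-additive.

Let $W$ be a Moore space with reduced homology $\mathbb Z/q$ for a prime $q$. By Theorem \ref{main}, $\alpha$ is a weak equivalence for all $\cL_W$-diagrams of $\cG_p$-algebras if and only if $p\ne q$. Yet neither $\cG_p$ nor $\cL_W$ satisfies the corresponding condition of Corollary \ref{classes}.
\end{exam}

\appendix
\section{Proof of Lemma \ref{nullary}}

Let $\cM(0)$ be discrete and let $Y$ be a multicategory. We resolve $EY$ by envelopes of positive multicategories.

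A \textit{point} of an object $y$ is a pair $(C,p)$ with $C\in\cM(0)$ and $p\in Y(\emptyset;y)(C)$. Consider an object $[B;(y_t)_{t\in T}]$, a subset $T'\subset T$, and a point $(C_t,p_t)$ of $y_t$ for each $t\notin T'$. Put $C_t=\id$ for $t\in T'$. These data define a morphism
$$[B*(C_t);(y_t)_{t\in T'}]\to[B;(y_t)_{t\in T}]$$
whose remaining data are identities. We call it an \textit{insertion}. We call a morphism of $EY$ a \textit{surjection} if its map $\varphi$ is surjective. Both classes are closed under composition. Since $\cM(0)$ is discrete, the coend in \ref{env} is a sum over the choices of points for the $t$ outside the image of $\varphi$. Hence every morphism is uniquely a surjection followed by an insertion.

Let $\cR_m(Y)\subset\Fun([m],EY)$ be the subalgebra whose objects are the chains of insertions $Z_0\to\dots\to Z_m$ and whose morphisms are the ladders of surjections. This is a simplicial subalgebra, natural in $Y$.

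We first show that $\theta:\diag N\cR_\bullet(Y)\to NEY$ is a weak equivalence. Let $\cI$ be the category of insertions. The objects of $\cR_m(Y)/Z$ for which $Z_m\to Z$ is an insertion form the set $N_m(\cI/Z)$. By unique factorization, every object of $\cR_m(Y)/Z$ has exactly one morphism to an object of this set. So the simplicial inclusion $N_\bullet(\cI/Z)\to N(\cR_\bullet(Y)/Z)$ is a degreewise weak equivalence. As $\cI/Z$ is contractible, Lemma \ref{thA} applies.

Next we define a positive multicategory $Y_{(m)}$. An object is an object $y$ of $Y$ together with a \textit{level} $l\in\{0,\dots,m\}$ and, if $l>0$, a point of $y$. For a non-empty family $\tilde x$ and an object $\tilde y$ lying over $x$ and $y$, the presheaf $Y_{(m)}(\tilde x;\tilde y)$ is empty unless the level of $\tilde y$ is the minimum of the levels of the $\tilde x_s$. If this minimum is $0$, it is $Y(x;y)$. If the minimum is positive, it consists of those $f$ whose composite with the points of the $\tilde x_s$ is the point of $\tilde y$. This is a summand of $Y(x;y)$, because $\cM(0)$ is discrete.

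A chain of insertions is determined by $Z_m$, by the stage at which each input of $Z_m$ first appears, and by the points used to insert these inputs. So the objects of $\cR_m(Y)$ are those of $EY_{(m)}$. By unique factorization, a surjection $Z_m\to Z'_m$ extends to exactly one ladder of surjections with source $Z_\bullet$. The levels and points of its target are given by the rule just stated. Hence
$$\cR_m(Y)\cong EY_{(m)}$$
as algebras, naturally in $Y$.

Finally, $(Y\sqcup Y')_{(m)}=Y_{(m)}\sqcup Y'_{(m)}$. By the assumption of the lemma, the map
$$QN\cR_m(Y)\sqcup QN\cR_m(Y')\to N\cR_m(Y\sqcup Y')$$
is $k$-acyclic for each $m$. By \ref{bar} and the weak equivalences $\theta$, the diagonal of these maps is weakly equivalent to $c(Y,Y')$. So $c(Y,Y')$ is $k$-acyclic for all $Y$ and $Y'$.\hfill$\Box$

\end{document}
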